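# Adjacent torsion pairs and filtered colimits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarko proved that, under Brown representability, a weight structure has an adjacent t-structure exactly when it is smashing. In presentable stable ∞-categories we extend this criterion from weight structures to arbitrary right Hom-orthogonal classes. Such a class is the left half of a torsion pair generated by a set if and only if it is closed under filtered colimits. It is then also the right half of a torsion pair, with generators whose size depends only on the ambient category. In a compactly generated category it is definable. We also characterize the t-structures adjacent to weight structures in every triangulated category with countable coproducts.

## 1. Introduction

For a class $\mathcal P$ in a triangulated category $\mathcal T$, put $\mathcal P^\perp=\{Y:\operatorname{Hom}(\mathcal P,Y)=0\}$, and define ${}^\perp\mathcal P$ dually. No shifts are implied. Write $\mathcal U*\mathcal V$ for the class of middle terms of triangles $U\to X\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$.

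A *torsion pair* is a pair $(\mathcal U,\mathcal V)$ with $\mathcal U={}^\perp\mathcal V$, $\mathcal V=\mathcal U^\perp$ and $\mathcal T=\mathcal U*\mathcal V$. It is *generated* by $\mathcal S$ if $\mathcal V=\mathcal S^\perp$. Torsion pairs $(\mathcal U,\mathcal V)$ and $(\mathcal V,\mathcal W)$ are called *adjacent*.

We use homological indexing. A weight structure is a torsion pair $(\mathcal T_{w\le-1},\mathcal T_{w\ge0})$ whose left class is closed under $[-1]$. A t-structure is a torsion pair $(\mathcal T_{t\ge0},\mathcal T_{t\le-1})$ whose left class, the *aisle*, is closed under $[1]$. A weight structure is *smashing* if $\mathcal T_{w\ge0}$ is closed under coproducts, and *cosmashing* if $\mathcal T_{w\le0}$ is closed under products.

A class $\mathcal V$ is *preenveloping* if every $M$ has a map to an object of $\mathcal V$ through which all maps from $M$ to $\mathcal V$ factor. In a compactly generated category, $\mathcal V$ is *definable* if it equals $\{Y:\operatorname{Hom}(f,Y)=0\text{ for all }f\in\Phi\}$ for a set $\Phi$ of maps between compact objects.

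### Known results

**Theorem** (Bondarko [B1, Theorem 0.1], [B2]). *If $\mathcal T$ has coproducts and satisfies Brown representability, then a weight structure $w$ admits a t-structure with $\mathcal T_{t\ge0}=\mathcal T_{w\ge0}$ if and only if $w$ is smashing.*

He also computes the heart of this t-structure. The strongest related results known to me are the following.

* **Generators.** A smashing weight structure $w$ on a well generated category is generated by $\beta$-compact objects, for some $\beta$ depending on $w$ [B3]. Together with [N3], this gives another construction of $t$. In a presentable stable ∞-category every *set* of objects generates a weight structure [NP].
* **Other torsion pairs.** In algebraic compactly generated categories, $(\mathcal U,\mathcal V)$ has an adjacent pair $(\mathcal V,\mathcal W)$ if it is compactly generated [SP, Theorem 3.11]. More generally, it suffices that $\mathcal V$ be closed under coproducts and pure quotients [LV, Proposition 5.7]. In any compactly generated category, an adjacent pair exists for t-structures that are compactly generated [B3] or have $\mathcal V$ definable [SS]. These are sufficient conditions, and all need compact objects.
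* **Definability.** The aisle of a bounded silting complex over a ring is definable [MV]. For modules, Šaroch [Sa] proved that a cotorsion pair whose right class is closed under direct limits is of countable type, with definable right class.
* **From $t$ back to $w$.** Partial converses to Bondarko's theorem appear in [B1, Theorem 5.3.1] and [B2, §5]. They construct $w$ on a subcategory, or assume conditions such as boundedness, saturatedness or well generation.

### New results

Throughout, $\mathcal C$ is a presentable stable ∞-category, and torsion pairs in $\mathcal C$ are those of its homotopy category. Fix a regular cardinal $\kappa\ge\aleph_0$ such that $\mathcal C$ is $\kappa$-compactly generated, and put $\kappa_1=\max(\kappa,\aleph_1)$.

**Theorem A.** *Let $\mathcal V=\mathcal P^\perp$, where $\mathcal P\subseteq\mathcal C$ is any class, possibly proper. The following are equivalent.*

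*(a) $\mathcal V$ is closed under filtered colimits.*

*(b) $(\mathcal V,\mathcal V^\perp)$ is a torsion pair generated by a set.*

*If they hold, then:*

*(c) $({}^\perp\mathcal V,\mathcal V)$ is a torsion pair generated by $\kappa_1$-compact objects;*

*(d) if $\mathcal C$ is compactly generated, then $\mathcal V$ is definable.*

No closure under shifts is assumed, and the existence of decompositions for $({}^\perp\mathcal V,\mathcal V)$ is a conclusion. The case of classes closed under $[1]$ already strengthens Bondarko's criterion for $\mathcal C$.

**Corollary B.** *Let $\mathcal P$ be any class with $\mathcal P[-1]\subseteq\mathcal P$. For $\mathcal V=\mathcal P^\perp$ the following are equivalent:*

1. *$\mathcal V$ is closed under coproducts;*
2. *$\mathcal V=\mathcal C_{t\ge0}$ for a t-structure $t$;*
3. *$\mathcal V=\mathcal C_{w\ge0}$ for a smashing weight structure $w$.*

*In this case $t$ is generated by a set and $w$ by $\kappa_1$-compact objects. In particular, the smashing weight structures on $\mathcal C$ form a set. If $\mathcal C$ is compactly generated, the conditions are also equivalent to definability of $\mathcal V$.*

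Thus in compactly generated $\mathcal C$ the aisle $\{T[-i]:i>0\}^\perp$ of every silting object $T$ is definable, with no boundedness assumption.

The case of classes closed under $[-1]$ gives the dual of Bondarko's theorem for weight structures generated by a set, without Brown representability for the dual. It also identifies the resulting t-structures.

**Corollary C.** *The rule $\mathcal C_{w\le0}=\mathcal C_{t\le0}$ is a bijection between cosmashing weight structures generated by a set and t-structures for which $\mathcal C_{t\le0}$ is closed under filtered colimits.*

These results use a presentable model, which Bondarko's theorem does not. Our second theorem needs neither a model nor representability.

**Theorem D.** *Let $t$ be a t-structure on a triangulated category $\mathcal T$ with countable coproducts. There is a weight structure with $\mathcal T_{w\ge0}=\mathcal T_{t\ge0}$ if and only if $\mathcal T_{t\ge0}$ is preenveloping and the heart of $t$ has enough projectives.*

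This completes Bondarko's theorem to a bijection in its original generality.

**Corollary E.** *If $\mathcal T$ has coproducts and satisfies Brown representability, adjacency is a bijection between smashing weight structures and t-structures with preenveloping aisle and enough projectives in the heart. In $\mathcal C$, these are exactly the t-structures that are generated by a set, have aisle closed under products, and have enough projectives in the heart.*

**Sources of ideas.** Parts (c) and (d) are analogues of Šaroch's theorem, and for derived categories of dg categories they are close to it. Testing orthogonality against reduced products comes from [Sa]; the proof below needs no singular compactness. The implication (b)⇒(a) is inspired by the use of reduced products in [Ba, St] and of Hill families in [HT]. The cell structures of §2 follow [HTT, A.1.5] and [MRV].

## 2. Cell structures

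We write $\operatorname{Hom}=\pi_0\operatorname{Map}$, and $Y/X$ for the cofibre of a map $X\to Y$. For a regular cardinal $\nu$, the category $\mathcal C^\nu$ of $\nu$-compact objects is essentially small and closed under shifts and $\nu$-small colimits. Every object lies in some $\mathcal C^\nu$, and $(\mathcal C^\kappa)^\perp=0$.

A *transfinite extension* of $\mathcal S$ is the last term of a continuous chain $(E_\alpha)_{\alpha\le\delta}$ with $E_0=0$ and all $E_{\alpha+1}/E_\alpha\in\mathcal S$. The next lemma is the usual Eklof lemma and small object argument.

**Lemma 2.1.** *(1) Every class ${}^\perp\mathcal W$ is closed under retracts and transfinite extensions.*

*(2) For a set $\mathcal S$, the pair $({}^\perp(\mathcal S^\perp),\mathcal S^\perp)$ is a torsion pair. Its left class consists of the retracts of transfinite extensions of $\mathcal S$.*

*(3) Every object is a transfinite extension of $\mathcal C^\kappa$.*

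*Proof.* (1) Closure under retracts is clear. Given $E_\delta\to W$ with $W\in\mathcal W$, construct compatible nullhomotopies on the $E_\alpha$. The obstruction at a successor step lies in $\operatorname{Hom}(E_{\alpha+1}/E_\alpha,W)=0$. At limit steps use continuity.

(2) Choose $\nu$ with $\mathcal S\subseteq\mathcal C^\nu$. Given $X=X^0$, build a continuous chain $(X^\alpha)$ in $\nu$ rounds. In each round, list the homotopy classes of maps from $\mathcal S$ to the current object, and kill them one at a time by taking cofibres. The final object $X'$ lies in $\mathcal S^\perp$ by $\nu$-compactness. The fibres of the maps $X\to X^\alpha$ exhibit $E=\operatorname{fib}(X\to X')$ as a transfinite extension of $\mathcal S$. If $X\in{}^\perp(\mathcal S^\perp)$, then $X\to X'$ is null, so $X$ is a retract of $E$. Now apply (1).

(3) For $\mathcal S=\mathcal C^\kappa$ the construction gives $X'=0$. ∎

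A *$\nu$-frame* is a functor $L:J\to\mathcal C^\nu$, where $J$ is a well-founded poset and each set ${\downarrow}j=\{i:i\le j\}$ has fewer than $\nu$ elements. For a downward closed subset, or *downset*, $K\subseteq J$, put $L_K=\operatorname{colim}_KL$. Write $L_{<j}$ when $K=\{i:i<j\}$.

The nerve of a union of downsets is the union of their nerves. Hence, by [HTT, §4.2.3], the functor $K\mapsto L_K$ preserves directed unions, and
$$L_{K\cup M}\simeq L_K\sqcup_{L_{K\cap M}}L_M.\tag{2.1}$$
In particular, $L_J$ is the $\nu$-filtered colimit of the $\nu$-compact objects $L_K$ with $|K|<\nu$.

**Lemma 2.2.** *Let $E$ be a transfinite extension of $\mathcal S\subseteq\mathcal C^\nu$. Then $E\simeq L_J$ for a $\nu$-frame $L$ such that $L_K$ and $L_J/L_K$ are transfinite extensions of $\mathcal S$ for every downset $K$.*

*Proof.* We construct increasing posets $J_\alpha$ and frames on them, with compatible equivalences $L_{J_\alpha}\simeq E_\alpha$. At limit stages take unions.

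The object $E_{\alpha+1}$ is the cofibre of a map $s[-1]\to L_{J_\alpha}$ with $s\in\mathcal S$. This map factors through $L_M$ for a downset $M$ with $|M|<\nu$. Adjoin an element $j$ lying above exactly the elements of $M$, and put $L_j=\operatorname{cofib}(s[-1]\to L_M)$. By (2.1), $L_{J_{\alpha+1}}\simeq E_{\alpha+1}$.

In the resulting frame, all $L_j/L_{<j}$ lie in $\mathcal S$. To pass from a downset to a larger one, add the missing elements in order of construction and apply (2.1). ∎

**Lemma 2.3.** *If a torsion pair $(\mathcal V,\mathcal W)$ is generated by a set $\mathcal S$, and $\mathcal V$ is closed under products, then $\mathcal V$ is preenveloping.*

*Proof.* Given $M$, choose $\nu$ with $\mathcal S\cup\{M\}\subseteq\mathcal C^\nu$. By Lemmas 2.1 and 2.2, every map from $M$ to $\mathcal V$ factors through some $L_K\in\mathcal V\cap\mathcal C^\nu$. Take the product of a set of representatives of the maps from $M$ to $\mathcal V\cap\mathcal C^\nu$. ∎

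**Lemma 2.4.** *Let $L:J\to\mathcal C^\nu$ be a $\nu$-frame, $A$ a $\nu$-directed poset, and $G:J\times A\to\mathcal C$ a functor. Put $G_\infty(j)=\operatorname{colim}_aG(j,a)$. Every natural transformation $L\to G_\infty$ lifts to $L\to G(-,f(-))$ for some monotone map $f:J\to A$.*

*More precisely, any such lift on $\{i:i<j\}$ extends to ${\downarrow}j$, with $f(j)$ any sufficiently large element of $A$.*

*Proof.* Let $a$ be an upper bound of the $f(i)$, $i<j$. The extensions with $f(j)=a$ form the fibre, over the point specified by the given data, of
$$\operatorname{Map}(L_j,G(j,a))\to \operatorname{Map}(L_{<j},G(j,a))\times_{\operatorname{Map}(L_{<j},G_\infty(j))}\operatorname{Map}(L_j,G_\infty(j)).$$
Both $L_j$ and $L_{<j}$ are $\nu$-compact, so the colimit of these maps over $a$ is an equivalence. The fibres therefore have contractible colimit, and are nonempty for large $a$. This proves the second assertion. The first follows by recursion along a well-ordering that extends the order of $J$. ∎

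## 3. Classes closed under filtered colimits

The following proposition is the key step.

**Proposition 3.1.** *Let $\mathcal V\subseteq\mathcal C$ be closed under products and $\kappa$-filtered colimits. Then every $U\in{}^\perp\mathcal V$ is a transfinite extension of ${}^\perp\mathcal V\cap\mathcal C^{\kappa_1}$. If $\kappa=\aleph_0$, the successive cofibres can be chosen to be sequential colimits of compact objects.*

*Proof.* By Lemmas 2.1(3) and 2.2, write $U=L_J$ for a $\kappa$-frame $L$. Let $A$ be the $\kappa$-directed poset of downsets of cardinality less than $\kappa$.

For every pair $p=(K,K')$ of downsets $K\subseteq K'$, of any cardinality, choose $Y_p\in\mathcal V$ and a map
$$\varphi_p:L_{K'}/L_K\to Y_p.$$
Choose $\varphi_p\neq0$ whenever $L_{K'}/L_K\notin{}^\perp\mathcal V$. We will test all these maps at once.

For a downset $K$ and an object $Y$, let $R_KY:A\to\mathcal C$ be constant with value $Y$ on $\{a:a\subseteq K\}$, and zero elsewhere. Its composite with ${\downarrow}:J\to A$ is the right Kan extension of the constant functor $Y$ along $K\subseteq J$. Thus
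$$\operatorname{Map}(L,R_KY\circ{\downarrow})\simeq\operatorname{Map}(L_K,Y).$$
Put
$$Z^p=\operatorname{fib}(R_{K'}Y_p\to R_KY_p),\qquad Z=\prod_pZ^p.$$
Then $\operatorname{Map}(L,Z^p\circ{\downarrow})\simeq\operatorname{Map}(L_{K'}/L_K,Y_p)$. So the $\varphi_p$ are the components of a natural transformation $\eta:L\to Z\circ{\downarrow}$.

Each $Z^p(a)$ is $Y_p$ or $0$. Hence $Z(a)\in\mathcal V$, and $Z_\infty=\operatorname{colim}_AZ\in\mathcal V$. The composite of $\eta$ with the cocone to $Z_\infty$ corresponds to a map $U\to Z_\infty$, so it is null. Therefore $\eta$ lifts to the functor
$$j\mapsto\operatorname{fib}\big(Z({\downarrow}j)\to Z_\infty\big)=\operatorname{colim}_{a}\ \operatorname{fib}\big(Z({\downarrow}j)\to Z({\downarrow}j\cup a)\big).$$
Lemma 2.4 now gives a monotone $f:J\to A$, with $f(j)\supseteq{\downarrow}j$, such that
$$L\xrightarrow{\ \eta\ }Z\circ{\downarrow}\longrightarrow Z\circ f\tag{3.1}$$
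is null in $\operatorname{Fun}(J,\mathcal C)$.

Call a downset $K$ *closed* if $f(j)\subseteq K$ for all $j\in K$. For closed $K$ we have ${\downarrow}j\subseteq K$ if and only if $f(j)\subseteq K$. So if both members of $p$ are closed, then $Z^p\circ{\downarrow}\to Z^p\circ f$ is an equivalence, and (3.1) forces $\varphi_p=0$. By the choice of $\varphi_p$,
$$L_{K'}/L_K\in{}^\perp\mathcal V\quad\text{for all closed }K\subseteq K'.\tag{3.2}$$

Unions of closed downsets are closed. Iterating $f$ countably many times puts each $j$ in a closed downset $M_j$ with $|M_j|<\kappa_1$. Enumerate $J$ as $(j_\alpha)$ and put $K_\alpha=\bigcup_{\beta<\alpha}M_{j_\beta}$. The $L_{K_\alpha}$ form a continuous chain from $0$ to $U$. By (2.1), its successive cofibres are $L_M/L_{M\cap K_\alpha}$ with $M=M_{j_\alpha}$. They are $\kappa_1$-compact, and they lie in ${}^\perp\mathcal V$ by (3.2).

If $\kappa=\aleph_0$, then $M$ is the union of an increasing sequence of finite downsets. This gives the last assertion. ∎

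For the rest of this section, $\mathcal V=\mathcal P^\perp$ satisfies (a). It is closed under products, extensions and retracts, and $\mathcal V=({}^\perp\mathcal V)^\perp$.

### Proof that (a) implies (c)

Let $\mathcal S$ be a set of representatives of ${}^\perp\mathcal V\cap\mathcal C^{\kappa_1}$. Proposition 3.1 and Lemma 2.1(1) give $\mathcal S^\perp=({}^\perp\mathcal V)^\perp=\mathcal V$. Apply Lemma 2.1(2). ∎

### Proof that (a) implies (b)

Let $\mathcal G\supseteq\mathcal S$ be a set of representatives of $\mathcal C^{\kappa_1}$.

*Claim.* There is a regular $\nu$ such that every map $g\to Y$, with $g\in\mathcal G$ and $Y\in\mathcal V$, factors through a map $Y'\to Y$ with $Y'\in\mathcal V\cap\mathcal C^\nu$ and $Y/Y'\in\mathcal V$.

Construct a continuous chain $(Y'_\alpha)_{\alpha\le\kappa_1}$ over $Y$, starting with $Y'_0=g$. Let $Y'_{\alpha+1}$ be the cofibre of $\bigoplus_hg_h\to Y'_\alpha$. Here $h:g_h\to Y'_\alpha$ runs through the homotopy classes of maps from $\mathcal G$ that become null in $Y$. By induction, $Y'_\alpha\in\mathcal C^{\nu_\alpha}$ for cardinals $\nu_\alpha$ independent of $g\to Y$: essential smallness of $\mathcal C^{\nu_\alpha}$ bounds the number of maps $h$.

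Put $Y'=Y'_{\kappa_1}$ and $\nu=\nu_{\kappa_1}$. By $\kappa_1$-compactness, $\operatorname{Hom}(g',Y')\to\operatorname{Hom}(g',Y)$ is injective for all $g'\in\mathcal C^{\kappa_1}$. Apply this to $g'=s$ and $g'=s[-1]$ for $s\in\mathcal S$. Since $\operatorname{Hom}(s,Y)=0$, we get $\operatorname{Hom}(s,Y')=0=\operatorname{Hom}(s,Y/Y')$. As $\mathcal V=\mathcal S^\perp$, the claim follows.

Now let $Y=Y^0\in\mathcal V$. Build a continuous chain $(Y^\alpha)$ in $\kappa_1$ rounds. In each round, list the maps from $\mathcal G$ to the current object. Kill them one at a time by passing to the cofibres $Y^\alpha/Y'$ supplied by the claim. The chain stays in $\mathcal V$; at limit stages this uses (a). Its final object lies in $\mathcal G^\perp=0$.

The fibres of the maps $Y\to Y^\alpha$ therefore exhibit $Y$ as a transfinite extension of $\mathcal V\cap\mathcal C^\nu$. Conversely, all retracts of such transfinite extensions lie in $\mathcal V$. Lemma 2.1(2) gives (b). ∎

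### Proof that (a) implies (d)

Take $\kappa=\aleph_0$. By Proposition 3.1, $\mathcal V=\mathcal S^\perp$ for a set $\mathcal S$ of sequential colimits $s=\operatorname{colim}c_n$ of compact objects. Fix one of them. For each $Y$ there is the Milnor sequence
$$0\to{\lim}^1\operatorname{Hom}(c_n[1],Y)\to\operatorname{Hom}(s,Y)\to\lim\operatorname{Hom}(c_n,Y)\to0.$$

**(i)** *For each $n$ there is $m\ge n$ such that $\operatorname{Hom}(-,Y)$ kills $c_n\to c_m$ for all $Y\in\mathcal V$.*

Otherwise choose, for all $m\ge n$, maps $c_m\to Y_m\in\mathcal V$ that are nonzero on $c_n$. They give compatible maps $c_k\to\prod_{m\ge k}Y_m$ for $k\ge n$, and hence a map
$$s\to\operatorname{colim}_k\prod_{m\ge k}Y_m\in\mathcal V.$$
Its restriction to the compact object $c_n$ is nonzero, a contradiction.

**(ii)** *For each $n$ there is $m\ge n$ such that, for all $Y\in\mathcal V$ and $k\ge m$, the groups $\operatorname{Hom}(c_k[1],Y)$ and $\operatorname{Hom}(c_m[1],Y)$ have the same image in $\operatorname{Hom}(c_n[1],Y)$.*

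We use Emmanouil's theorem [E]: a tower $(A_n)$ of abelian groups is Mittag-Leffler if and only if $\lim^1A_n^{(\mathbb N)}=0$. If $Y\in\mathcal V$, the coproduct $Y^{(\mathbb N)}$ lies in $\mathcal V$. Hence the tower $\operatorname{Hom}(c_n[1],Y)$ is Mittag-Leffler. If each $m$ failed for some $Y_m\in\mathcal V$, the tower for $\prod_mY_m\in\mathcal V$ would not be Mittag-Leffler. This proves (ii).

Let $b_k$ be the fibre of $c_n[1]\to c_k[1]$. For any $Y$, the equality of images in (ii) holds exactly when $\operatorname{Hom}(-,Y)$ kills $b_k\to c_n[1]\to c_m[1]$.

Let $\Phi$ consist of these composites and the maps in (i), for all $s$, $n$ and $k$. For $Y\in\mathcal V$, the functor $\operatorname{Hom}(-,Y)$ kills $\Phi$. Conversely, if it kills $\Phi$, then both outer terms of each Milnor sequence vanish, so $Y\in\mathcal S^\perp=\mathcal V$. ∎

## 4. Necessity of closure under filtered colimits

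Every class $\mathcal P^\perp$ is closed under products. So the next proposition gives (b)⇒(a) and completes the proof of Theorem A.

**Proposition 4.1.** *Let $(\mathcal V,\mathcal W)$ be a torsion pair in $\mathcal C$ generated by a set $\mathcal S$. If $\mathcal V$ is closed under products, then it is closed under filtered colimits.*

*Proof.* **Step 1: reduced powers.** Let $X\in\mathcal V$ and let $\lambda$ be a limit ordinal. We show that
$$N=\operatorname{colim}_{\alpha<\lambda}X^{[\alpha,\lambda)}\in\mathcal V,$$
where the transition maps are the projections.

Choose a regular $\theta\ge\kappa$ with $\mathcal S\subseteq\mathcal C^\theta$ and $|\operatorname{Hom}(g,X)|\le\theta$ for all $g\in\mathcal C^\kappa$. Choose a strong limit cardinal $\mu>\theta$ with $\operatorname{cf}\mu>\lambda$ and the following property: whenever $|B|<\mu$, the power $X^B$ is $\nu$-compact for some regular $\nu<\mu$. The supremum of a sufficiently fast increasing sequence of length $|\lambda|^+$ will do.

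Let $I$ be a set of cardinality $\mu$, and put $Y=X^I\in\mathcal V$. By Lemmas 2.1 and 2.2 there are a $\theta$-frame $L$, with $L_J/L_K\in\mathcal V$ for all downsets $K$, and maps
$$Y\xrightarrow{\ i\ }L_J\xrightarrow{\ r\ }Y,\qquad ri\simeq\mathrm{id}.$$

Regard a partition $\pi$ of $I$ as its set of blocks. It gives a split monomorphism $X^\pi\to Y$, functorially under refinement. For regular $\nu\ge\theta$, the partitions with at most $2^\nu$ blocks form a $\nu$-directed poset, and the colimit of the corresponding $X^\pi$ is $Y$. Indeed, this can be checked on $\operatorname{Hom}(g,-)$ for $g\in\mathcal C^\kappa$, and every function $I\to\operatorname{Hom}(g,X)$ is constant on the blocks of such a partition. Likewise $L_J$ is the $\nu$-filtered colimit of the $L_K$ with $|K|<\nu$.

We construct, for $\alpha<\lambda$, increasing chains of partitions $\pi_\alpha,\pi'_\alpha$ and downsets $K_\alpha$, each of cardinality less than $\mu$. With them we construct transformations, natural in $\alpha$,
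$$X^{\pi_\alpha}\xrightarrow{\ u_\alpha\ }L_{K_\alpha}\xrightarrow{\ v_\alpha\ }X^{\pi'_\alpha}$$
lying over $i$ and $r$.

At stage $\alpha$, take the common refinement of the $\pi'_\beta$ with $\beta<\alpha$, and split each non-singleton block into two. This is $\pi_\alpha$. It has fewer than $\mu$ blocks, since $\mu$ is a strong limit and $\operatorname{cf}\mu>\lambda$.

For large regular $\nu<\mu$, the diagram $(X^{\pi_\beta})_{\beta\le\alpha}$ is a $\nu$-frame and all earlier $K_\beta$ have cardinality less than $\nu$. The second assertion of Lemma 2.4 supplies $K_\alpha$ and $u_\alpha$. Increase $\nu<\mu$ and apply the same assertion to $(L_{K_\beta})_{\beta\le\alpha}$ and the partitions with at most $2^\nu$ blocks. This supplies $v_\alpha$ and $\pi'_\alpha$, which we take to refine $\pi_\alpha$.

Put $K=\bigcup K_\alpha$, $Y'=\operatorname{colim}X^{\pi_\alpha}$ and $Y''=\operatorname{colim}X^{\pi'_\alpha}$. For any object $M$, the map $v_\alpha u_\alpha$ induces the inclusion
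$$\operatorname{Hom}(M,X^{\pi_\alpha})\subseteq\operatorname{Hom}(M,X^{\pi'_\alpha})$$
of subgroups of $\operatorname{Hom}(M,Y)$, because $ri\simeq\mathrm{id}$. The two chains of subgroups have the same union. Thus $vu$ is an equivalence of Ind-objects, and so induces an equivalence $Y'\to Y''$. It follows that
$$Y/Y'\to L_J/L_K\to Y/Y''$$
is an equivalence. Hence $Y/Y'$ is a retract of $L_J/L_K$ and lies in $\mathcal V$.

It remains to show that $N$ is a retract of $Y/Y'$. The common refinement of all the $\pi_\alpha$ has fewer than $\mu$ blocks, so one of its blocks is not a singleton. Choose $x$ in that block, and let $B_\alpha$ be the block of $\pi_\alpha$ containing $x$. By construction $B_{\alpha+1}\subsetneq B_\alpha$.

Define $s:[0,\lambda]\to I$ by choosing $s(\alpha)\in B_\alpha\setminus B_{\alpha+1}$ for $\alpha<\lambda$, and putting $s(\lambda)=x$. Define $\rho:I\to[0,\lambda]$ by letting $\rho(y)$ be the least $\alpha$ with $y\notin B_{\alpha+1}$, or $\lambda$ if there is none. Then $\rho s=\mathrm{id}$.

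Let $\sigma_\alpha$ be the partition of $[0,\lambda]$ into the singletons below $\alpha$ and the tail $[\alpha,\lambda]$. The map $s$ sends each block of $\sigma_\alpha$ into a block of $\pi_\alpha$, since it sends the tail into $B_\alpha$. The map $\rho$ sends each block of $\pi_\alpha$ into a block of $\sigma_\alpha$, since $B_{\beta+1}$ is a union of blocks of $\pi_\alpha$ for $\beta<\alpha$.

So the diagram of sets $([0,\lambda]\to\sigma_\alpha)_\alpha$ is a retract of $(I\to\pi_\alpha)_\alpha$. Consequently $\operatorname{colim}_\alpha X^{[0,\lambda]}/X^{\sigma_\alpha}$ is a retract of $Y/Y'$. Passing to the fibres of evaluation at $\lambda$ gives, naturally in $\alpha$,
$$X^{[0,\lambda]}/X^{\sigma_\alpha}\simeq X^{[0,\lambda)}/X^{[0,\alpha)}\simeq X^{[\alpha,\lambda)}.$$
Thus $N\in\mathcal V$.

**Step 2: chains.** We prove by induction on $\lambda$ that every chain $(X_\alpha)_{\alpha<\lambda}$ in $\mathcal V$ has its colimit $X_\infty$ in $\mathcal V$. Only limit ordinals need proof.

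Put $P_\alpha=\prod_{\alpha\le\beta<\lambda}X_\beta$. Each $X_\beta$ is a retract of $P_0\in\mathcal V$. Hence $P_\infty=\operatorname{colim}P_\alpha$ is a retract of the reduced power of $P_0$, and lies in $\mathcal V$ by Step 1.

The transition maps of the chain define a natural map $X_\alpha\to P_\alpha$, which is a split monomorphism for each $\alpha$. Put
$$Z_\alpha=X_\alpha\times_{P_\alpha}P_0.$$
This is the fibre of the composite of split epimorphisms $P_0\to P_\alpha\to P_\alpha/X_\alpha$. So $Z_\alpha\to P_0$ is a split monomorphism, and hence so is $Z_\alpha\to Z_\gamma$ for $\alpha\le\gamma$. In particular, $Z_\gamma$ and $Z_\gamma/Z_\alpha$ lie in $\mathcal V$.

The objects $Z_{<\gamma}=\operatorname{colim}_{\alpha<\gamma}Z_\alpha$, for $\gamma\le\lambda$, form a continuous chain. Its successive cofibres are $Z_0$ and
$$Z_\gamma/Z_{<\gamma}\simeq\operatorname{colim}_{\alpha<\gamma}Z_\gamma/Z_\alpha\qquad(0<\gamma<\lambda).$$
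These lie in $\mathcal V$ by induction. By Lemma 2.1(1), $Z_{<\lambda}\in\mathcal V$. The colimit of the defining pullback squares gives a cofibre sequence
$$Z_{<\lambda}\to X_\infty\oplus P_0\to P_\infty.$$
Its outer terms lie in $\mathcal V$, so $X_\infty\in\mathcal V$.

**Step 3: filtered diagrams.** Every filtered ∞-category receives a cofinal map from a directed poset [HTT, §5.3.1]. By Iwamura's lemma, every infinite directed poset is the union of a well-ordered chain of directed subsets of smaller cardinality. Step 2 and induction on cardinality finish the proof. ∎

### Proof of Corollary B

Here $\mathcal V$ is closed under $[1]$ and extensions, hence under cofibres and pushouts. If (1) holds, it is therefore closed under all colimits. Theorem A then gives (2), (3), the assertions on generators, and definability. Conversely, each of (2), (3) and definability implies (1). Finally, a smashing weight structure is determined by a set of isomorphism classes in $\mathcal C^{\kappa_1}$, so these structures form a set. ∎

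### Proof of Corollary C

Suppose $\mathcal V=\mathcal C_{t\le0}$ is closed under filtered colimits. By Theorem A, $(\mathcal V,\mathcal V^\perp)$ is a torsion pair generated by a set. Since $\mathcal V$ is closed under $[-1]$ and products, it defines a cosmashing weight structure with $\mathcal C_{w\le0}=\mathcal V$.

Conversely, let $w$ be cosmashing and generated by a set. Then $\mathcal C_{w\le0}$ is closed under filtered colimits by Proposition 4.1, and preenveloping by Lemma 2.3. In an idempotent complete triangulated category, a preenveloping class closed under retracts, extensions and $[-1]$ is reflective ([N2, Proposition 1.4], in the form stated in [LV, §2.1]). It is therefore the right class of a t-structure [KV].

The two constructions are inverse, since either class of a torsion pair determines the other. ∎

## 5. From t-structures back to weight structures

### Proof of Theorem D

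Write $\mathcal T_{\ge n}$ and $\mathcal T_{\le n}$ for the classes of $t$, and $\tau_{\ge n}$ and $H_n$ for its truncation and homology functors. Put $\mathcal U_n={}^\perp\mathcal T_{\ge n+1}$. These classes increase with $n$ and are closed under extensions and retracts.

**Necessity** (cf. [B1, Theorem 5.3.1]). Weight decompositions provide preenvelopes. For $A$ in the heart, take a triangle $Q\to A\to R\to Q[1]$ with $Q\in\mathcal U_0$ and $R\in\mathcal T_{\ge1}$. Then $Q\in\mathcal T_{\ge0}$, and $H_0Q\to A$ is an epimorphism. On the heart, $\operatorname{Hom}(H_0Q,-)=\operatorname{Hom}(Q,-)$ is exact because $Q\in\mathcal U_0$. So $H_0Q$ is projective.

**Sufficiency.** It is enough to prove $\mathcal T=\mathcal U_n*\mathcal T_{\ge n+1}$ for one $n$, since we can then shift.

*Step 1: presentations.* Given $M$ and $n$, take a $\mathcal T_{\ge n}$-preenvelope $a:M\to R$. Let $b:R\to R'$ be the composite of $R\to\operatorname{cone}(a)$ with a $\mathcal T_{\ge n}$-preenvelope of the cone. For $Y\in\mathcal T_{\ge n}$, the sequence
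$$\operatorname{Hom}(R',Y)\to\operatorname{Hom}(R,Y)\to\operatorname{Hom}(M,Y)\to0\tag{5.1}$$
is exact. By adjunction, $\operatorname{Hom}(M,\tau_{\ge n}-)$ is the cokernel of $\operatorname{Hom}(R',-)\to\operatorname{Hom}(R,-)$. It is thus a finitely presented functor $\mathcal T\to\mathrm{Ab}$.

*Step 2: lifting projectives.* Let $P$ be projective in the heart, and put $F=\operatorname{Hom}(P,H_0-)$. This functor is homological. It fits in a natural exact sequence
$$\operatorname{Hom}(P,\tau_{\ge1}X)\to\operatorname{Hom}(P,\tau_{\ge0}X)\to F(X)\to\operatorname{Hom}(P[-1],\tau_{\ge1}X)\to\operatorname{Hom}(P[-1],\tau_{\ge0}X).$$
Finitely presented functors on a triangulated category are closed under kernels, cokernels and extensions [N1, §5.1]. So $F$ is the cokernel of $\operatorname{Hom}(d,-)$ for some $d:A\to B$. Let $x\in F(A)$ be the image of the identity.

Choose a triangle $A'\xrightarrow{c}A\xrightarrow{d}B\to A'[1]$. Then $F$ embeds in $\operatorname{Hom}(A',-)$ by $x\mapsto c$. Since $F$ is homological and $F(d)x=0$, we have $x=F(c)x'$ for some $x'\in F(A')$. The transformation $\operatorname{Hom}(A',-)\to F$ defined by $x'$ is a retraction of this embedding. Idempotents split in $\mathcal T$ [N1, Proposition 1.6.8], so $F\cong\operatorname{Hom}(\widetilde P,-)$ for some $\widetilde P$.

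Since $F$ vanishes on $\mathcal T_{\le-1}$ and on $\mathcal T_{\ge1}$, we have $\widetilde P\in\mathcal T_{\ge0}\cap\mathcal U_0$. By Yoneda's lemma, an epimorphism $P\to H_0X$ corresponds to a map $\widetilde P\to X$ that is an epimorphism on $H_0$.

*Step 3: bounded below objects.* We claim that
$$\mathcal T_{\ge m}\subseteq\mathcal U_n*\mathcal T_{\ge n+1}\quad\text{for all }m,n.\tag{5.2}$$
This is trivial for $m>n$. Let $m\le n$ and $M\in\mathcal T_{\ge m}$. Step 2 gives a map $\widetilde P[m]\to M$ that is an epimorphism on $H_m$. Its source lies in $\mathcal U_n$ and its cone in $\mathcal T_{\ge m+1}$. Descending induction on $m$ and associativity of $*$ prove (5.2).

*Step 4: arbitrary objects.* Apply Step 1 to $M$ with $n=1$. Choose a triangle $M'\xrightarrow{v}R\xrightarrow{b}R'\to M'[1]$. Then $M'\in\mathcal T_{\ge0}$, and $a=vu$ for some $u:M\to M'$. By (5.1), the rule $\sigma(ha)=hv$ defines a homomorphism
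$$\sigma:\operatorname{Hom}(M,Y)\to\operatorname{Hom}(M',Y),$$
natural in $Y\in\mathcal T_{\ge1}$, which is a section of $u^*$.

By (5.2) there is a map $q:M'\to N$ with $N\in\mathcal T_{\ge1}$ and fibre in $\mathcal U_0$. The map $q^*:\operatorname{Hom}(N,Y)\to\operatorname{Hom}(M',Y)$ is surjective for $Y\in\mathcal T_{\ge1}$ and bijective for $Y\in\mathcal T_{\ge2}$. Put $g=qu$, and choose $e:N\to N$ with $eq=\sigma(g)$. Then $eg=g$.

Let $Y\in\mathcal T_{\ge2}$ and $h:N\to Y$. From $heq=\sigma(hg)$ and $heg=hg$ we get
$$he=0\iff hg=0.$$
Applying this to $h-he$ shows that $e^*$ is idempotent on $\operatorname{Hom}(N,Y)$. The surjection $g^*$ has the same kernel as $e^*$, so it maps the image of $e^*$ isomorphically onto $\operatorname{Hom}(M,Y)$.

Let $N_\infty$ be the homotopy colimit of $N\xrightarrow{e}N\xrightarrow{e}\cdots$. It lies in $\mathcal T_{\ge1}$, which is closed under coproducts and cones. For $Y\in\mathcal T_{\ge3}$, the map $e^*$ is idempotent on both $\operatorname{Hom}(N,Y)$ and $\operatorname{Hom}(N,Y[-1])$. The Milnor sequence therefore identifies $\operatorname{Hom}(N_\infty,Y)$ with the image of $e^*$.

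So $M\to N\to N_\infty$ induces a bijection on $\operatorname{Hom}(-,Y)$ for every $Y\in\mathcal T_{\ge3}$. Using this for $Y$ and $Y[1]$ shows that its fibre lies in $\mathcal U_2$. By (5.2),
$$M\in\mathcal U_2*\mathcal T_{\ge1}\subseteq\mathcal U_2*\mathcal U_2*\mathcal T_{\ge3}=\mathcal U_2*\mathcal T_{\ge3}.\qquad∎$$

### Proof of Corollary E

The first assertion combines Theorem D with Bondarko's theorem.

In $\mathcal C$, the t-structure adjacent to a smashing $w$ is generated by a set, by Corollary B. Its aisle $\mathcal C_{w\ge0}$ is closed under products, and its heart has enough projectives by Theorem D. Conversely, a t-structure with these properties has preenveloping aisle by Lemma 2.3. Theorem D gives an adjacent weight structure, which is smashing because aisles are closed under coproducts. ∎

## 6. Sharpness

**Coproducts cannot replace filtered colimits in Theorem A.** Let $\mathcal C\subset D(\mathbb Z)$ be the category of derived $p$-complete complexes. It is compactly generated by $\mathbb Z/p$, and the standard t-structure restricts to it. Put $\mathcal V=\mathcal C_{t\le0}$.

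The coproduct in $\mathcal C$ of objects $X_i\in\mathcal V$ is the derived completion of their direct sum. Its only possible homology in positive degrees is
$$H_1=\operatorname{Hom}\Big(\mathbb Z/p^\infty,\bigoplus_iH_0X_i\Big)\subseteq\prod_i\operatorname{Hom}(\mathbb Z/p^\infty,H_0X_i)=0.$$
So $\mathcal V$ is closed under coproducts.

If $W\in\mathcal V^\perp$, then $(H_1W)/p$ embeds in $\operatorname{Hom}(\mathbb Z/p,W)=0$. Derived completeness gives $H_1W=0$, that is, $\operatorname{Hom}(\mathbb Z_p[1],W)=0$. Thus $\mathbb Z_p[1]$ lies in ${}^\perp(\mathcal V^\perp)$ but not in $\mathcal V$. Hence $\mathcal V$ is not the left class of any torsion pair, and the verbatim extension of Bondarko's theorem to all torsion pairs is false.

**The bound $\aleph_1$ is optimal when $\kappa=\aleph_0$.** Keller [K] constructed a ring whose derived category has a nonzero smashing subcategory containing no nonzero compact object. The associated shift-stable torsion pair is a smashing weight structure that is not generated by compact objects.
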